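\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}^1}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\an}{\mathbf{A}}
\newcommand{\U}{\mathbf{U}}

\begin{document}
\title{Lipschitz dependence of the Peierls barriers on perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Cheng proved that the Peierls barrier $P_{\omega,f}(\xi)$ of an exact
area-preserving monotone twist diffeomorphism $f$ is $1/3$-H\"older in $f$ for the
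$C^1$ norm, uniformly in $\xi$ and in bounded rotation symbols
$\omega\in(\R\setminus\Q)\cup(\Q+)\cup(\Q-)$. We give a short proof, by
differentiating the periodic barrier along the segment joining two generating
functions. It yields the stronger estimate
$$|P_{\omega,f'}(\xi)-P_{\omega,f}(\xi)|\leq C\|f'-f\|_{C^0},\qquad\forall\xi\in\R,$$
for all rotation symbols, including the rational ones. The constant is explicit and the
exponent $1$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
The Peierls barrier $P_{\omega,f}(\xi)$ of a twist diffeomorphism $f$ is the extra
action needed to force a configuration of rotation symbol $\omega$ through the point
$\xi$. Mather \cite{Ma87,Ma88} estimated its variation with $\omega$. Mramor and Rink
\cite{MR} extended his estimate from \cite{Ma87} to monotone recurrence relations, and
deduced that for irrational $\omega$ the barrier is continuous in the generating
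function. Chen and Cheng \cite[Theorem 4.1]{CC} showed that it is $1/3$-H\"older in $f$,
locally uniformly in $\omega$. They approximate $\omega$ by $\frac pq\pm$ using
Dirichlet's theorem, pass to $0\pm$ by the conjunction operation, and approximate again
by $\pm\frac1m$. Two quantitative estimates of Mather are then balanced against a bound
for periodic barriers that grows linearly with the period.

We show that this growth does not occur. Move the generating function along a segment
$h+tg$. A periodic barrier is the difference of two minima of the action, so its
$t$-derivative is the difference of the $g$-actions of two minimizers. These lie in one
gap of the set of minimal configurations, and the widths of a gap over a period add up to
at most $1$. Hence the derivative is bounded by the Lipschitz constant of $g$, whatever
the period is (Lemma \ref{periodic}). The other symbols follow by a limit for which no
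rate is needed. Dirichlet's theorem, conjunctions and Mather's estimates are not used:
the proof quotes only the basic properties of generating functions and of minimal
configurations.

Section 2 lists these properties and defines the barrier, and Section 3 contains a
standard truncation lemma. The main result is Theorem \ref{main} in Section 4, where a
version for Lagrangians is also derived. Section 5 treats invariant circles and the
optimality of the exponent.

\subsection{Monotone twist diffeomorphism}
Let $\s=\R/\Z$ and $\an_K=\s\times[-K,K]$.

\begin{defn}
The class $\J$ of \emph{exact area-preserving monotone twist diffeomorphisms} consists of
the $C^1$ diffeomorphisms $f$ of $\s\times\R$, taken with a lift
$\bar f=(\bar f_1,\bar f_2):\R^2\to\R^2$, such that
\begin{enumerate}
\item $\bar f(x+1,y)=\bar f(x,y)+(1,0)$;
\item $f^*(y\,dx)-y\,dx$ is exact on $\s\times\R$;
\item $\partial_y\bar f_1>0$, and $\bar f_1(x,y)\to\pm\infty$ as $y\to\pm\infty$.
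\end{enumerate}
\end{defn}

Nearby maps are always taken with nearby lifts, and
$$\|f'-f\|_{C^0(\an_K)}=\max_{j=1,2}\ \sup_{\R\times[-K,K]}|\bar f'_j-\bar f_j|.$$
The norm $\|f'-f\|_{C^1(\an_K)}$ includes the first derivatives as well. On $f$ and $h$,
a prime marks a perturbation, never a derivative.

\subsection{The variational principle}
Each $f\in\J$ has a $C^2$ generating function $h:\R^2\to\R$, determined up to a constant
by
\begin{equation}\label{gen}
\bar f(x,y)=(x',y')\iff y=-\partial_1h(x,x'),\quad y'=\partial_2h(x,x').
\end{equation}
It satisfies (see \cite{Ba,Ma87,MF})
\begin{equation}\label{class}
h(x+1,x'+1)=h(x,x'),\qquad \lim_{|x'-x|\to\infty}h(x,x')=+\infty,\qquad \partial_{12}h<0.
\end{equation}
Let $\HH$ be the set of all $C^2$ functions satisfying \eqref{class}. They fulfil the
hypotheses of Bangert \cite{Ba}. Note that \emph{$\HH$ is convex}.

\section{Minimal configurations and Peierls barriers}
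In this section and the next, $h\in\HH$ is fixed. Fractions $p/q$ are in lowest terms,
with $q>0$.

\subsection{Minimal configurations}
A \emph{configuration} is a point $x=(x_i)$ of $\R^\Z$, which carries the product topology
and the coordinatewise order. For $j<k$ put
$$W_j^k(x)=\sum_{i=j}^{k-1}h(x_i,x_{i+1}).$$
We call $x$ \emph{minimal} if $W_j^k(x)\le W_j^k(y)$ whenever $j<k$, $y_j=x_j$ and
$y_k=x_k$. Clearly a limit of minimal configurations is minimal. Let
$\X_{p/q}=\{x: x_{i+q}=x_i+p\text{ for all }i\}$.

The set of \emph{rotation symbols} is $S=(\R\setminus\Q)\cup\Q\cup(\Q+)\cup(\Q-)$, and
$\pi:S\to\R$ forgets the suffix $\pm$. For $\omega\in S$, let $\M_\omega$ be the set of
minimal configurations with $\lim_{i\to\infty}x_i/i=\pi(\omega)$ which, if $\omega$ is
$\frac pq+$, $\frac pq$ or $\frac pq-$, satisfy respectively
$$x_{i+q}\ge x_i+p,\qquad x_{i+q}=x_i+p,\qquad x_{i+q}\le x_i+p\qquad\text{for all }i.$$

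\begin{Pro}[{\cite[\S\S3--5]{Ba}; see also \cite{Ma87,MF}}]\label{AM}
Let $\omega\in S$.
\begin{enumerate}
\item $\M_\omega$ is non-empty, closed, and invariant under $(x_i)\mapsto(x_{i+k}+l)$ for
$k,l\in\Z$. It is totally ordered: of two distinct elements, one is strictly smaller at
every index.
\item If $x\in\M_\omega$, then $|x_{i+j}-x_i-j\pi(\omega)|<1$ for all $i,j\in\Z$.
\item $\M_{p/q}$ is the set of minimum points of $W_0^q$ on $\X_{p/q}$.
\end{enumerate}
\end{Pro}

\subsection{Peierls barriers}
Fix $\omega\in S$ and $\xi\in\R$. The \emph{neighbours} of $\xi$ in $\M_\omega$ are the
largest element $x^-$ with $x^-_0\le\xi$ and the smallest element $x^+$ with
$x_0^+\ge\xi$. Put $I=\{0,\dots,q-1\}$ if $\omega=p/q$, and $I=\Z$ for the other symbols.
The intervals $(x_i^-,x_i^+)$, $i\in I$, project injectively onto disjoint arcs of $\s$.
This gives the classical bound (see \cite{Ba,Ma87})
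\begin{equation}\label{gap}
\sum_{i\in I}(x_i^+-x_i^-)\le1 .
\end{equation}
Together with Proposition \ref{AM}(2), it shows that
\begin{equation}\label{step}
x^-\le y\le x^+\quad\Longrightarrow\quad|y_{i+1}-y_i-\pi(\omega)|\le2\ \text{ for all }i.
\end{equation}

\begin{defn}
A configuration $y$ is \emph{admissible} if $y_0=\xi$, $x^-\le y\le x^+$ and, when
$\omega=p/q$, also $y\in\X_{p/q}$. The \emph{Peierls barrier} is
\begin{equation}\label{barrier}
P_{\omega}(\xi)=P_{\omega,h}(\xi)=\min_{y\text{ admissible}}\ \sum_{i\in I}
\bigl(h(y_i,y_{i+1})-h(x_i^-,x_{i+1}^-)\bigr).
\end{equation}
An admissible $y$ attaining the minimum is \emph{optimal}. If $h$ generates $f$, we write
$P_{\omega,f}=P_{\omega,h}$.
\end{defn}

By \eqref{gap} and \eqref{step}, the sum converges uniformly on the compact set of
admissible configurations, so optimal ones exist. If an element of $\M_\omega$ has
$x_0=\xi$, then $x^-=x^+$ and $P_\omega(\xi)=0$. Thus \eqref{barrier} is the definition
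used in \cite{CC}.

\section{The truncation operation}
Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. Since
$\partial_{12}h<0$, we have, term by term,
\begin{equation}\label{submod}
W_j^k(x\vee y)+W_j^k(x\wedge y)\le W_j^k(x)+W_j^k(y).
\end{equation}
Let $x^\pm$ be the neighbours of $\xi$ in $\M_\omega$. The \emph{truncation} of a
configuration $y$ with $y_0=\xi$ is $\hat y=(y\vee x^-)\wedge x^+$. It satisfies
$\hat y_0=\xi$ and $x^-\le\hat y\le x^+$. The next argument is well known; compare
\cite[\S3.1]{MR}.

\begin{Lem}\label{trunc}
We have $W_j^k(\hat y)\le W_j^k(y)$ in both of the following cases:
\begin{enumerate}
\item[(a)] $y_j=x_j^-$ and $y_k=x_k^-$;
\item[(b)] $\omega=p/q$, $y\in\X_{p/q}$ and $(j,k)=(0,q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $W=W_j^k$ and $z=y\vee x^-$. Then $W(y\wedge x^-)\ge W(x^-)$ and
$W(z\vee x^+)\ge W(x^+)$. In case (a) this holds because the compared segments have the
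same ends, and in case (b) by Proposition \ref{AM}(3). Now \eqref{submod} gives
$W(z)\le W(y)$ and $W(z\wedge x^+)\le W(z)$.
\end{proof}

By case (b) and Proposition \ref{AM}(3),
\begin{equation}\label{twomin}
P_{p/q}(\xi)=\min_{y\in\X_{p/q},\ y_0=\xi}W_0^q(y)\ -\min_{x\in\X_{p/q}}W_0^q(x).
\end{equation}
The first minimum is attained at any optimal configuration, and the second at $x^-$.

\section{Main results}
\subsection{Monotone twist diffeomorphism}
Fix $f\in\J$, with generating function $h$, and an interval $[\omega_0,\omega_1]$. Define
a strip and a seminorm by
$$\U=\{(x,x'):\omega_0-3\le x'-x\le\omega_1+3\},\qquad
[g]=\sup_\U|\partial_1g|+\sup_\U|\partial_2g|.$$
Take any $K\ge1+\sup_\U|\partial_1h|$, and put
$$a=\min_{\an_K}\partial_y\bar f_1>0,\qquad b=\max_{\an_K}|\partial_y\bar f_2|,\qquad
\delta_0=\min\{a,1\},\qquad C_0=1+\frac{1+b}{a}.$$

\begin{The}\label{main}
Let $f'\in\J$ satisfy $\|f'-f\|_{C^0(\an_K)}\le\delta_0$. Then, for every $\omega\in S$
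with $\pi(\omega)\in[\omega_0,\omega_1]$ and every $\xi\in\R$,
$$|P_{\omega,f'}(\xi)-P_{\omega,f}(\xi)|\le C_0\|f'-f\|_{C^0(\an_K)}.$$
In particular, if $\|f'-f\|_{C^1(\an_K)}\le\delta_0$, the left side is at most
$C_0\|f'-f\|_{C^1(\an_K)}^{1/3}$.
\end{The}

\begin{Rem}
(1) The last assertion contains \cite[Theorem 4.1]{CC}. There too $K$ is taken large in
terms of $\omega_0,\omega_1,f$. The proof of \cite[Lemma 4.5]{CC} requires
$|\partial_1h|\le K-1$ on a strip wider than $\U$, so the $K$ used there is allowed here.

(2) The symbols $\omega=p/q$ are included, although a remark after
\cite[Theorem 4.1]{CC} says that the estimate can fail for them. The discontinuity in
$\omega$ invoked there does not affect the dependence on $f$ at fixed $\omega$.
\end{Rem}

The proof consists of three lemmas. The first passes from maps to generating functions.
It rests on the twist condition, as does \cite[Lemma 4.2]{CC}.

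\begin{Lem}\label{maps}
Let $h'$ generate $f'\in\J$. If $\delta:=\|f'-f\|_{C^0(\an_K)}\le a$, then
$[h'-h]\le C_0\delta$.
\end{Lem}

\begin{proof}
Let $(x,x')\in\U$, $y=-\partial_1h(x,x')$ and $\eta=-\partial_1h'(x,x')$, so that
$\bar f_1(x,y)=x'=\bar f'_1(x,\eta)$. As $|y|\le K-1$, both numbers $y\pm\delta/a$ lie in
$[-K,K]$. The definitions of $a$ and $\delta$ give
$$\bar f'_1(x,y-\delta/a)\le x'\le\bar f'_1(x,y+\delta/a).$$
Since $\bar f'_1(x,\cdot)$ is strictly increasing,
$|\partial_1(h'-h)(x,x')|=|\eta-y|\le\delta/a$. Then, by \eqref{gen},
\[
|\partial_2(h'-h)(x,x')|=|\bar f'_2(x,\eta)-\bar f_2(x,y)|\le\delta+b\delta/a.\qedhere
\]
\end{proof}

The second lemma is the new step. The rule used in it to differentiate a minimum is the
classical envelope theorem \cite{Da,MS}, whose proof we repeat.

\begin{Lem}\label{periodic}
Let $h,h'\in\HH$ and $p/q\in[\omega_0-1,\omega_1+1]$. Then
$$|P_{p/q,h'}(\xi)-P_{p/q,h}(\xi)|\le[h'-h],\qquad\forall\xi\in\R.$$
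\end{Lem}

\begin{proof}
Put $g=h'-h$ and $G(x)=\sum_{i=0}^{q-1}g(x_i,x_{i+1})$. For $t\in[0,1]$, the function
$h_t=h+tg$ belongs to $\HH$, and its action over a period is $W_0^q+tG$. Let $x^t$ be the
lower neighbour of $\xi$ and $y^t$ an optimal configuration, both for $h_t$ and the
symbol $p/q$. By \eqref{twomin}, $P_{p/q,h_t}(\xi)=m_\xi(t)-m(t)$, where the minima
$$m_\xi(t)=\min_{y\in\X_{p/q},\ y_0=\xi}(W_0^q+tG)(y),\qquad
m(t)=\min_{x\in\X_{p/q}}(W_0^q+tG)(x)$$
are attained at $y^t$ and $x^t$. The sets over which we minimize do not depend on $t$.
Hence, for all $s,t\in[0,1]$,
\begin{equation}\label{envelope}
m_\xi(s)-m_\xi(t)\le(s-t)G(y^t),\qquad m(s)-m(t)\le(s-t)G(x^t).
\end{equation}
By \eqref{step}, the points $(x_i^t,x_{i+1}^t)$ and $(y_i^t,y_{i+1}^t)$ lie in $\U$. So
$|G(x^t)|$ and $|G(y^t)|$ are at most $q\sup_\U|g|<\infty$, and $m_\xi$ and $m$ are
Lipschitz by \eqref{envelope}. At almost every $t\in(0,1)$ both are differentiable.
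Letting $s\to t$ from either side in \eqref{envelope} shows that their derivatives there
are $G(y^t)$ and $G(x^t)$. Since $\U$ is convex and $y^t-x^t$ is $q$-periodic, the bound
\eqref{gap} for $h_t$ gives
$$\Bigl|\frac{d}{dt}P_{p/q,h_t}(\xi)\Bigr|=|G(y^t)-G(x^t)|
\le[g]\sum_{i=0}^{q-1}(y_i^t-x_i^t)\le[g].$$
Integrate over $[0,1]$.
\end{proof}

The third lemma concerns a single generating function. It is a qualitative consequence of
Mather's estimates \cite[Theorem 7.1]{Ma87} and \cite[Theorem 2.2]{Ma88}, and a reader who
takes those as known, as \cite{CC} does, may skip its proof. We prove it directly so as
not to depend on them. Step 1 follows \cite[\S3.1]{MR}, and the idea in Step 2 of cutting
where the gap is narrow is Mather's.

\begin{Lem}\label{limit}
Let $h\in\HH$ and $\omega\in(\R\setminus\Q)\cup(\Q+)\cup(\Q-)$. Let $r_n=p_n/q_n$ tend to
$\pi(\omega)$, with $r_n>\pi(\omega)$ if $\omega\in\Q+$ and $r_n<\pi(\omega)$ if
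$\omega\in\Q-$. Then $P_{r_n}(\xi)\to P_\omega(\xi)$ for every $\xi\in\R$.
\end{Lem}

\begin{proof}
Note that $q_n\to\infty$. We may assume $|r_n-\pi(\omega)|\le1$. Let $x^\pm$ and
$x^{n,\pm}$ be the neighbours of $\xi$ in $\M_\omega$ and in $\M_{r_n}$. By \eqref{gap}
and \eqref{step}, each coordinate of $x^{n,\pm}$ is bounded in $n$. Arguing along
subsequences, we may therefore assume that $x^{n,\pm}\to z^\pm$.

\smallskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{z}
z^-\le x^-\le x^+\le z^+,\qquad\sum_{i\in\Z}(z_i^+-z_i^-)\le1.
\end{equation}
The configurations $z^\pm$ are minimal, and $z_i^\pm/i\to\pi(\omega)$ by Proposition
\ref{AM}(2). Suppose $\omega=\frac pq+$. Each $x\in\M_{r_n}$ is comparable with its
translate $(x_{i+q}-p)$, and $r_n>p/q$ forces $x_{i+q}-p\ge x_i$ for all $i$. This
inequality passes to $z^\pm$. The case $\frac pq-$ is symmetric. So $z^\pm\in\M_\omega$
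in all cases, and the first part of \eqref{z} follows from $z_0^-\le\xi\le z_0^+$. For the
second part, \eqref{gap} and periodicity give
$\sum_{|i|\le N}(x_i^{n,+}-x_i^{n,-})\le1$ once $q_n>2N$. Let $n\to\infty$ and then
$N\to\infty$.

\smallskip\noindent\textbf{Step 2.} Let $\Lambda$ bound $|\partial_1h|$ and
$|\partial_2h|$ on the strip $|x'-x-\pi(\omega)|\le5$. For $N\ge1$ and $q_n>2N$ put
$$d=d_{n,N}=\max_{i=\pm N}\operatorname{diam}\{x_i^-,x_i^+,x_i^{n,-},x_i^{n,+}\}.$$
We claim that
\begin{equation}\label{compare}
|P_{r_n}(\xi)-P_\omega(\xi)|\le6\Lambda d\qquad\text{if }d\le1.
\end{equation}
This proves the lemma, since by \eqref{z} the limit
$\lim_nd_{n,N}=\max_{i=\pm N}(z_i^+-z_i^-)$ tends to $0$ as $N\to\infty$.

A configuration $y$ lying between either pair of neighbours has
$|y_{i+1}-y_i-\pi(\omega)|\le3$. So moving $y_j$ and $y_k$ by distances
$\varepsilon_1,\varepsilon_2\le1$ changes $W_j^k(y)$ by at most
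$\Lambda(\varepsilon_1+\varepsilon_2)$. In particular, for any minimal $v$,
\begin{equation}\label{ends}
W_j^k(y)-W_j^k(v)\ge-\Lambda\bigl(|y_j-v_j|+|y_k-v_k|\bigr),
\end{equation}
provided that both distances are at most $1$.

Let $(\sigma,\tau)$ be either $(\omega,r_n)$ or $(r_n,\omega)$. Let $u$ and $v$ be the
lower neighbours of $\xi$ in $\M_\sigma$ and $\M_\tau$, let $y$ be optimal for $\tau$, and
write $W=W_{-N}^N$. Then
\begin{equation}\label{window}
W(y)-W(v)\le P_\tau(\xi)+2\Lambda d.
\end{equation}
Indeed, if $\tau=r_n$, take the sum \eqref{barrier} over the period $-N\le i<q_n-N$ and
apply \eqref{ends} on $[N,q_n-N]$, using that $y-v$ is $q_n$-periodic. If $\tau=\omega$,
apply \eqref{ends} on $[-M,-N]$ and on $[N,M]$, and let $M\to\infty$; here
$y_{\pm M}-v_{\pm M}\to0$ by \eqref{gap}.

Let $w$ be $y$ with its entries at $\pm N$ replaced by $u_{\pm N}$, and let $\hat w$ be the
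truncation of $w$ for the symbol $\sigma$. Lemma \ref{trunc}(a), and \eqref{ends} with $u$
in place of $y$, give
$$W(\hat w)\le W(w)\le W(y)+2\Lambda d,\qquad W(u)\ge W(v)-2\Lambda d.$$
As $\hat w_{\pm N}=u_{\pm N}$, we can continue the segment
$(\hat w_{-N},\dots,\hat w_N)$ by $u$. We do so on both sides if $\sigma=\omega$. If
$\sigma=r_n$, we do so up to the index $q_n-N$ and then extend to an element of
$\X_{r_n}$. The result is admissible for $\sigma$. Hence, by \eqref{window},
$$P_\sigma(\xi)\le W(\hat w)-W(u)\le W(y)-W(v)+4\Lambda d\le P_\tau(\xi)+6\Lambda d.$$
The two choices of $(\sigma,\tau)$ give \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{periodic} and \ref{maps}, every rational $r\in[\omega_0-1,\omega_1+1]$
satisfies
$$|P_{r,f'}(\xi)-P_{r,f}(\xi)|\le[h'-h]\le C_0\|f'-f\|_{C^0(\an_K)}.$$
This settles the case $\omega\in\Q$. For any other symbol, take $r=r_n$ as in Lemma
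\ref{limit} and let $n\to\infty$, applying that lemma to $h$ and to $h'$. The last
assertion holds because the $C^1$ norm dominates the $C^0$ norm, and
$\delta\le\delta^{1/3}$ for $0\le\delta\le1$.
\end{proof}

\subsection{Lagrangians with one and a half degrees of freedom}
As in \cite[\S4.2]{CC}, the estimate transfers to Lagrangians through the time-one map.
Let $L(x,v,t)$ be a $C^2$ Tonelli Lagrangian on $T\s\times\s$: it has
$\partial_{vv}L>0$, is superlinear in $v$, and has a complete flow. Let $\Phi_L$ be its
time-one map in the coordinates $(x,y)=(x,\partial_vL)$, lifted along the flow.

Mather's function $\alpha:\R\to\R$ of $L$ is differentiable. For
$\omega\in(\R\setminus\Q)\cup(\Q+)\cup(\Q-)$, let $c$ solve
$\frac{d\alpha}{dc}(c)=\pi(\omega)$. The solution is unique for irrational $\omega$; take
the largest one for $\omega\in\Q+$ and the smallest one for $\omega\in\Q-$. Put
$$B_{\omega,L}(\xi)=h_c^\infty(\xi,\xi)=\liminf_{n\to\infty}\ \inf_\gamma\int_0^n
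\bigl(L(\gamma,\dot\gamma,t)-c\dot\gamma+\alpha(c)\bigr)\,dt,$$
where $n$ is an integer and $\gamma:[0,n]\to\s$ runs over the absolutely continuous loops
based at $\xi$. If $\Phi_L\in\J$, then by \cite[Propositions 7.1 and 7.2]{Ma93}
\begin{equation}\label{identify}
B_{\omega,L}=P_{\omega,\Phi_L}.
\end{equation}

\begin{The}\label{lagr}
Suppose $\Phi_L\in\J$. There are $R,\delta_1,C_1>0$, depending only on
$L,\omega_0,\omega_1$, with the following property. If $L'$ is a Tonelli Lagrangian with
$\Phi_{L'}\in\J$ and $\varepsilon:=\|L'-L\|_{C^1(\an_R\times\s)}\le\delta_1$, then
$$|B_{\omega,L'}(\xi)-B_{\omega,L}(\xi)|\le C_1\varepsilon$$
for all $\xi$ and all $\omega\in(\R\setminus\Q)\cup(\Q+)\cup(\Q-)$ with
$\pi(\omega)\in[\omega_0,\omega_1]$.
\end{The}

\begin{Rem}
The corresponding result of \cite{CC} has the exponent $1/3$ and the $C^2$ norm, and the
twist property of $\Phi_{L'}$ is inferred there from $C^2$ closeness. With the $C^1$ norm
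we take that property as a hypothesis.
\end{Rem}

\begin{proof}
In the coordinates $(x,y)$, the flow is generated by the $C^1$ vector field
$Y_L=(v,\partial_xL(x,v,t))$, where $v=v(x,y,t)$ solves $\partial_vL(x,v,t)=y$. Take $K$
as in Theorem \ref{main} for $f=\Phi_L$. Choose $K_1$ so that the orbits starting in
$\an_K$ stay in $\an_{K_1-1}$ for $0\le t\le1$, and $R$ so that $|v|\le R-1$ on
$\an_{K_1}\times\s$. The proof of Lemma \ref{maps}, with $(\partial_vL,\partial_xL)$ in
place of $(\bar f_1,\bar f_2)$, gives $|Y_{L'}-Y_L|=O(\varepsilon)$ on
$\an_{K_1}\times\s$. For small $\varepsilon$, Gronwall's inequality then keeps the
perturbed orbits in $\an_{K_1}$ and gives
$\|\Phi_{L'}-\Phi_L\|_{C^0(\an_K)}=O(\varepsilon)$. Now apply Theorem \ref{main} and
\eqref{identify}.
\end{proof}

\section{Application}
Let $\omega$ be irrational. By Mather's criterion \cite{Ma87}, a map $f\in\J$ has a
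homotopically non-trivial invariant circle of rotation number $\omega$ exactly when
$P_{\omega,f}\equiv0$. The absence of such a circle is known to be an open condition (see
\cite{MR} and \cite[\S5]{CC}). Theorem \ref{main} provides a $C^0$ neighbourhood whose
radius is linear in the height of the barrier.

\begin{Cor}
In the setting of Theorem \ref{main}, let $\omega\in[\omega_0,\omega_1]$ be irrational,
and suppose $\mu=\sup_\xi P_{\omega,f}(\xi)>0$. Then no $f'\in\J$ with
$\|f'-f\|_{C^0(\an_K)}<\min\{\delta_0,\mu/C_0\}$ has a homotopically non-trivial invariant
circle of rotation number $\omega$.
\end{Cor}

\begin{proof}
We have $\sup_\xi P_{\omega,f'}(\xi)\ge\mu-C_0\|f'-f\|_{C^0(\an_K)}>0$.
\end{proof}

\begin{Rem}
The exponent $1$ in Theorem \ref{main} cannot be raised, even for the $C^1$ norm and one
fixed irrational $\omega$. Let $f_k$ be the standard map, generated by
$\frac12(x'-x)^2+\frac{k}{4\pi^2}\cos2\pi x$. Since $\|f_k-f_l\|_{C^1}=O(|k-l|)$, a larger
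exponent would give $k\mapsto P_{\omega,f_k}(\xi)$ a zero derivative everywhere. But
$P_{\omega,f_0}\equiv0$, whereas $P_{\omega,f_2}\not\equiv0$, because $f_k$ has no
homotopically non-trivial invariant circle for $k>4/3$ \cite{Ma84}.
\end{Rem}

\begin{thebibliography}{10}

\bibitem{Ba}
V.~Bangert.
\newblock Mather sets for twist maps and geodesics on tori.
\newblock {\em Dynamics Reported}, 1:1--56, 1988.

\bibitem{CC}
Q.~Chen and C.-Q. Cheng.
\newblock Regular dependence of the {P}eierls barriers on perturbations.
\newblock {\em J. Differential Equations}, 262(9):4700--4723, 2017.
\newblock Statements are numbered as in arXiv:1612.07422.

\bibitem{Da}
J.~M. Danskin.
\newblock The theory of max-min, with applications.
\newblock {\em SIAM J. Appl. Math.}, 14(4):641--664, 1966.

\bibitem{Ma84}
J.~Mather.
\newblock Non-existence of invariant circles.
\newblock {\em Ergodic Theory Dynam. Systems}, 4(2):301--309, 1984.

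\bibitem{Ma87}
J.~Mather.
\newblock Modulus of continuity for {P}eierls's barrier.
\newblock In {\em Periodic Solutions of Hamiltonian Systems and Related Topics}, pages
177--202. Reidel, Dordrecht, 1987.

\bibitem{Ma88}
J.~Mather.
\newblock Destruction of invariant circles.
\newblock {\em Ergodic Theory Dynam. Systems}, 8$^*$:199--214, 1988.

\bibitem{Ma93}
J.~Mather.
\newblock Variational construction of connecting orbits.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 43(5):1349--1386, 1993.

\bibitem{MF}
J.~Mather and G.~Forni.
\newblock Action minimizing orbits in {H}amiltonian systems.
\newblock In {\em Transition to Chaos in Classical and Quantum Mechanics}, Lecture Notes
in Math. 1589, pages 92--186. Springer, Berlin, 1994.

\bibitem{MS}
P.~Milgrom and I.~Segal.
\newblock Envelope theorems for arbitrary choice sets.
\newblock {\em Econometrica}, 70(2):583--601, 2002.

\bibitem{MR}
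B.~Mramor and B.~Rink.
\newblock Continuity of the {P}eierls barrier and robustness of laminations.
\newblock {\em Ergodic Theory Dynam. Systems}, 35(4):1263--1288, 2015.
\newblock Sections are numbered as in arXiv:1308.3073.

\end{thebibliography}
\end{document}
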